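\documentclass[oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{loctheorem}{Local Characterization Theorem}
\newtheorem*{denstheorem}{Density Theorem}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{The density of representable numerical semigroups}
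\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A numerical semigroup is representable if it is the set of degrees of a normal weighted homogeneous surface singularity whose link is a rational homology sphere. Baja and L\'aszl\'o identified these semigroups with the quotients of flat semigroups, leaving open how large this class is.

We give an intrinsic characterization, and prove that for almost all semigroups representability is decided by two short intervals, starting at the multiplicity and at its double. We deduce that the proportion of representable semigroups of genus $g$ converges to a limit strictly between $0$ and $1$. The same holds for the ordering by Frobenius number, along each parity. In contrast, for every fixed $n\geq 3$ almost no semigroup given by $n$ generators is representable.
\end{abstract}

\maketitle

\section{Introduction}

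\subsection{}
Let $(X,0)$ be a normal weighted homogeneous surface singularity. The degrees of the nonzero homogeneous functions on $X$ form a numerical semigroup. When the link is a rational homology sphere, this semigroup depends only on the Seifert invariants, by Pinkham \cite{Pinkham}. The semigroups obtained in this way are called {\it representable}. They are accessible to the methods of singularity theory: L\'aszl\'o and N\'emethi \cite{LN} found a formula for their Frobenius number, and Baja, L\'aszl\'o and N\'emethi \cite{BLNgenus} found one for their genus.

\subsection{}
The scope of these methods is the subject of two problems going back to \cite{LN}. The {\it characterization problem} asks which semigroups are representable. The {\it representability problem} asks how large a part of all numerical semigroups they form.

The closest earlier work is \cite{BL}, where Baja and L\'aszl\'o prove that a semigroup is representable exactly when it is a quotient of a flat semigroup. They leave the second problem open, and ask whether a symmetric semigroup can fail to be representable. More recently, the semigroups coming from cyclic quotient singularities were identified with the proportionally modular ones \cite{BLNcyclic}, and the representability of systems of proportionally modular semigroups was studied in \cite{BLNagy}.

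\subsection{}
The theorem of \cite{BL} refers to an auxiliary semigroup of unspecified size, so it does not provide a test for a given $\Se$. We first replace it by a finite system of linear inequalities read off from $\Se$, and show that strongly flat semigroups already produce all the quotients (Theorem \ref{thm:intrinsic}). Our first main result says that for a typical semigroup only a very small part of this system matters. Write $m$ for the multiplicity and $f$ for the Frobenius number of $\Se$.

\begin{loctheorem}
If $f<2m$, then $\Se$ is representable. If $f=2m+k$ with $k\geq1$ and $m>6k^2$, then $\Se$ is representable if and only if there are finitely many real numbers $c_\nu\geq 0$, $\theta_\nu$, $x_\nu$ such that
$$im+j\in\Se\iff \sum_\nu c_\nu\fl{i\theta_\nu+jx_\nu}\geq 0\qquad (i\in\{1,2\},\ 0\leq j\leq k).$$
\end{loctheorem}

Thus neither the value of $m$ nor the elements between $m+k$ and $2m$ play any role. The theorem applies to a proportion tending to $1$ of the semigroups of given genus, or of given Frobenius number. It leads to the first two parts of the following answer to the representability problem.

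\begin{denstheorem}\
\begin{enumerate}[\rm(1)]
\item The proportion of representable semigroups among the numerical semigroups of genus $g$ converges as $g\to\infty$, and the limit lies strictly between $0$ and $1$.
\item The same is true for the semigroups with Frobenius number $f$, as $f\to\infty$ through the even integers, or through the odd integers.
\item Fix $n\geq 3$. Among the vectors $(a_1,\dots,a_n)\in\{1,\dots,T\}^n$ with greatest common divisor $1$, the proportion generating a representable semigroup is $O_n\big(T^{-1/(4n(n-1))}\big)$.
\end{enumerate}
\end{denstheorem}

The limits in (1) and (2) are expressed as quotients of convergent series in Theorem \ref{thm:density}. The range of $n$ in (3) is optimal, since semigroups with two generators are representable \cite[sect.~3.2]{BL}. Regarding the question of \cite{BL}, we also show that a positive proportion of the symmetric semigroups are not representable (Corollary \ref{cor:sym}).

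The strategy is the following. The quasi-linear functions of Seifert manifolds lie in a convex cone. In this cone we construct a function which vanishes on $[m,m+k]\cup[2m,2m+k]$ and has the correct strict sign on the rest of $[1,f]$. Diophantine approximation then removes the dependence on $m$. Finally, random sampling produces one configuration on the two intervals which cannot be realized, and every fixed configuration occurs with positive density. Part (3) needs a different obstruction, which is built from the Frobenius number.

\subsection{}
Section \ref{s:prel} recalls the definitions and the counting results we use. Section \ref{s:cone} contains the intrinsic characterization, and section \ref{s:local} the local one. In section \ref{s:obstr} we construct the forbidden configuration. The Density Theorem is proved in section \ref{s:density}, which closes with an example and some remarks.

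\section{Preliminaries}\label{s:prel}

\subsection{Representable semigroups}
A numerical semigroup $\Se$ is a submonoid of $\Na=\Z_{\geq0}$ with finite complement. The elements of $\Na\setminus\Se$ are the gaps, their number is the genus, and the largest one is the Frobenius number $f$. The multiplicity $m$ is the least positive element of $\Se$. We write $G(a_1,\dots,a_n)$ for the monoid generated by $a_1,\dots,a_n$, and $\Se/q=\{\ell\in\Na: q\ell\in\Se\}$ for the quotient by a positive integer $q$. The fractional part of $y\in\R$ is $\{y\}$, and $\|y\|$ is its distance from $\Z$. In statements about semigroups, intervals are intervals of integers.

Consider Seifert invariants $(-b_0;(\al_i,\omega_i)_{i=1}^d)$, where $0<\omega_i<\al_i$ are coprime and $b_0>\sum_i\omega_i/\al_i$. By \cite{Pinkham} (see \cite[sect.~2.3]{BL}), the representable semigroups are exactly the sets
\begin{equation}\label{eq:N}
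\{\ell\in\Na: N(\ell)\geq0\},\qquad\mbox{where}\quad N(\ell)=b_0\ell-\sum_{i=1}^d\Big\lceil\frac{\ell\omega_i}{\al_i}\Big\rceil .
\end{equation}
In particular $\Na$ is representable, and from now on we assume $\Se\neq\Na$.

Let $\al_1,\dots,\al_d\geq2$ be pairwise coprime, $\al=\prod_i\al_i$ and $\widehat\al_i=\al/\al_i$. The semigroups $G(\al,s_1\widehat\al_1,\dots,s_d\widehat\al_d)$ with $\gcd(s_i,\al_i)=1$ are called {\it flat}. Those of the form $G(\widehat\al_1,\dots,\widehat\al_d)$ are called {\it strongly flat}.

\subsection{Counting numerical semigroups}
Put $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Zhai \cite{Zhai}]\label{thm:Zhai}
The number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\varphi^g$. The proportion of them with $f<3m$ tends to $1$.
\end{theorem}

\begin{theorem}[Backelin \cite{Backelin}]\label{thm:Back}
The number of numerical semigroups with Frobenius number $f$ is $O(2^{f/2})$, and the proportion of them with $f<3m$ tends to $1$. The number of those which are maximal under inclusion is $O(2^{f/6})$.
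\end{theorem}

See also \cite{Li} for the first sentence. The second is used only in Corollary \ref{cor:sym}. For odd $f$ the maximal semigroups are exactly the symmetric ones \cite{RGS}.

\begin{theorem}[Aliev, Henk and Hinrichs {\cite[Thm.~1]{AHH}}]\label{thm:AHH}
Let $n\geq3$. Among the vectors $a\in\{1,\dots,T\}^n$ with $\gcd(a)=1$, the proportion for which the Frobenius number of $G(a_1,\dots,a_n)$ is at least $R\,(a_1\cdots a_n)^{1/(n-1)}$ is $O_n(R^{-2(n-1)/(n+1)})$, uniformly in $T$ and $R$.
\end{theorem}

\subsection{Patterns}
The following decomposition is standard in the enumeration of numerical semigroups, cf.\ \cite{Backelin,Zhao,Li}.

\begin{definition}
A {\it pattern} is a triple $P=(k,B,C)$, where $k\geq1$ and $B,C\subset[0,k]$ satisfy $0\in B$, $k\in C$ and $(B+B)\cap C=\emptyset$. Its {\it weight} is $w(P)=2k+1-|B|+|C|$. If $2m<f<3m$, the pattern of $\Se$ is given by
$$k=f-2m,\qquad B=\{j\in[0,k]:m+j\in\Se\},\qquad C=\{j\in[0,k]:2m+j\notin\Se\}.$$
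\end{definition}

The semigroups with pattern $(k,B,C)$ are exactly the sets
\begin{equation}\label{eq:param}
\{0\}\cup(m+B)\cup A\cup\big([2m,\infty)\setminus(2m+C)\big),\qquad m>k,\quad A\subset(m+k,2m).
\end{equation}
Indeed, such a set is closed under addition, because two of its positive elements with sum at most $2m+k$ must both lie in $m+B$.

\section{An intrinsic characterization}\label{s:cone}

\subsection{The cone of floor functions}
Let $\F$ be the convex cone of all functions on $\Na$ of the form
$$N(\ell)=\sum_\nu c_\nu\fl{\ell x_\nu}\qquad(\mbox{a finite sum},\ c_\nu\geq0,\ x_\nu\in\R).$$
Its elements are superadditive. It contains the linear functions, the functions $-\ce{\ell x}=\fl{-\ell x}$, and hence the functions in (\ref{eq:N}). We say that $N$ {\it separates $\Se$ on} a set $W\subset\Na$ if for $\ell\in W$ one has $N(\ell)\geq0$ exactly when $\ell\in\Se$.

\begin{theorem}\label{thm:intrinsic}
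The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Se$ is representable.
\item There are no gaps $g_1,\dots,g_p$ with $p\geq 1$ and elements $s_1,\dots,s_q\in\Se$, repetitions allowed, such that
\begin{equation}\label{eq:Landau}
\sum_{i=1}^p\fl{g_ix}\geq\sum_{j=1}^q\fl{s_jx}\qquad\mbox{for all }x\in\R.
\end{equation}
\item Some $N\in\F$ separates $\Se$ on $[1,f]$.
\item $\Se$ is a quotient of a strongly flat semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). The inequality (\ref{eq:Landau}) gives $\sum_iN(g_i)\geq\sum_jN(s_j)$ for every $N\in\F$. For the function in (\ref{eq:N}) the left side is negative and the right side is not.

(ii)$\Rightarrow$(iii). The restriction of $\F$ to $[1,f]$ is generated by finitely many integer valued functions, namely $\pm\ell$ and $\fl{\ell u/v}$ with integers $0\leq u<v\leq f$. So (iii) is the solvability, in nonnegative coefficients of these generators, of the rational system $N(g)\leq-1$, $N(s)\geq0$, where $g$ runs over the gaps and $s$ over $\Se\cap[1,f]$. If there is no solution, Farkas' lemma gives integers $y_g,z_s\geq0$, with some $y_g>0$, such that $\sum y_gN(g)\geq\sum z_sN(s)$ for every generator $N$. The same then holds for every $N\in\F$, which gives (\ref{eq:Landau}).

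(iii)$\Rightarrow$(iv). We adapt the perturbation argument of \cite[sect.~5.1]{BL}. Add to $N$ a large multiple of $\fl{\ell/(f+1)}$, and then a small positive multiple of $\ell$. Now $N>0$ on $\Se\cap[1,2f+1]$ and $N<0$ on the gaps. These finitely many inequalities are strict, so we may make the coefficients rational. After scaling, $N(\ell)=\sum_{i=1}^d\fl{\ell x_i}$ with $d\geq3$, where the $x_i$ may repeat. A small increase of $x_i$ does not change $\fl{\ell x_i}$ on $[1,2f+1]$. Hence we may assume that the $x_i$ are rational, and that their reduced denominators $\al_i$ are distinct primes. Since $\Se\cap[1,2f+1]$ generates $\Se$ and $N$ is superadditive, $\Se=\{\ell\in\Na:N(\ell)\geq0\}$.

Put $\al=\prod_i\al_i$. The integer $\oo=\al\sum_ix_i$ is positive, because $m\sum_ix_i\geq N(m)>0$. As in \cite[sect.~3.3]{BL}, we write
$$\oo\ell=\al N(\ell)+\sum_iu_i\widehat\al_i,\qquad u_i=\al_i\{\ell x_i\}\in\{0,\dots,\al_i-1\}.$$
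Every integer has a unique expression $\al t+\sum_iu_i\widehat\al_i$ with integers $t$ and $0\leq u_i<\al_i$, and it belongs to $G(\widehat\al_1,\dots,\widehat\al_d)$ exactly when $t\geq0$. Thus $\Se=G(\widehat\al_1,\dots,\widehat\al_d)/\oo$.

(iv)$\Rightarrow$(i). Quotients of flat semigroups are representable by \cite{BL}.
\end{proof}

\begin{remark}
By the proof, representability is decided by a linear program with $O(f^2)$ nonnegative unknowns and $f$ inequalities. The duality between (ii) and (iii) is of the kind familiar from Chv\'atal--Gomory cuts \cite{Chvatal}. Taking $x=\pm1$ in (\ref{eq:Landau}) gives $\sum g_i=\sum s_j$. Under this condition, (\ref{eq:Landau}) is Landau's criterion \cite{Landau} for $\prod_i(g_in)!/\prod_j(s_jn)!$ to be an integer for all $n$.
\end{remark}

\section{The local characterization}\label{s:local}

\subsection{The case $f<2m$}
We will use repeatedly that, on the interval $[1,2u]$, the function $\ce{\ell/u}$ equals $1$ for $\ell\leq u$ and $2$ for $\ell>u$.

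\begin{proposition}\label{prop:depth2}
Every numerical semigroup with $f<2m$ is representable.
\end{proposition}

\begin{proof}
Let $m=u_0<u_1<\dots<u_r=2m$ be the elements of $\Se\cap[m,2m]$, and put
$$N(\ell)=\ell-\sum_{i=0}^{r-1}(u_{i+1}-u_i)\ce{\ell/u_i}.$$
Then $N\in\F$. For $1\leq\ell\leq2m$ the sum equals $m+\sum_{u_i<\ell}(u_{i+1}-u_i)$, which is the least element of $\Se$ not smaller than $\ell$. So $N$ separates $\Se$ on $[1,2m]$, and Theorem \ref{thm:intrinsic} applies.
\end{proof}

\subsection{Reduction to two intervals}
In the rest of this section $f=2m+k$ with $1\leq k<m$, and
$$W=[m,m+k]\cup[2m,2m+k].$$

\begin{lemma}\label{lem:carve}
If $m\geq2k^2$, there is a $Z\in\F$ which vanishes on $W$ and which, on $[1,f]\setminus W$, is positive at the elements of $\Se$ and negative at the gaps.
\end{lemma}

\begin{proof}
For each integer $b$ with $k<b\leq m$ put
$$p_b=\fl{m/b}\geq1,\qquad x_b=\frac{p_b+1}{m+b}.$$
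We claim that
\begin{equation}\label{eq:const}
\fl{(im+j)x_b}=ip_b\qquad(i\in\{1,2\},\ 0\leq j\leq k).
\end{equation}
Write $p=p_b$. From $m\geq pb$ we get $mx_b\geq p$, and from $k<b$ we get $(m+k)x_b<p+1$. It remains to see that $(2m+k)x_b<2p+1$, that is,
$$m+k(p+1)<(2p+1)b.$$
As $m<(p+1)b$, it suffices to check $k\leq p(b-k)$. This is clear if $b\geq2k$. If $b<2k$, then $p\geq k$ by the assumption on $m$. This proves (\ref{eq:const}).

Let $U(\ell)=\sum_b\fl{\ell x_b}$ and $Q=\sum_bp_b$. All summands of $U$ are nondecreasing. By (\ref{eq:const}), $U=Q$ on $[m,m+k]$ and $U=2Q$ on $[2m,2m+k]$. The summand with $b=m$ is $\fl{\ell/m}$, so $U<Q$ on $[1,m)$. The summand with index $b$ jumps between $m+b-1$ and $m+b$, hence
$$U(u+1)-U(u)\geq1\qquad(m+k\leq u<2m).$$

Define $\sigma$ on $[m+k,2m]$ to be $0$ at the two endpoints, $1/2$ at the other elements of $\Se$, and $-1/2$ at the other gaps. Then $V=U-\sigma$ is nondecreasing on this interval, with $V(m+k)=Q$ and $V(2m)=2Q$. Therefore
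$$Z(\ell)=U(\ell)-\sum_{u=m+k}^{2m-1}\big(V(u+1)-V(u)\big)\ce{\ell/u}$$
belongs to $\F$. Every $u$ in the sum satisfies $f\leq2u$. So the sum equals $Q$ on $[1,m+k]$, equals $V(\ell)$ on $[m+k,2m]$, and equals $2Q$ on $[2m,f]$. Consequently $Z<0$ on $[1,m)$, $Z=0$ on $W$, and $Z=\sigma$ on $(m+k,2m)$.
\end{proof}

\subsection{Independence of the multiplicity}
Let $\F_k$ be the convex cone of functions on $\{1,2\}\times[0,k]$ generated by the functions
$$(i,j)\mapsto\fl{i\theta+jx}\qquad(\theta,x\in\R).$$
We identify $\{1,2\}\times[0,k]$ with $W$ by $(i,j)\mapsto im+j$.

\begin{lemma}\label{lem:dioph}
If $m>6k^2$, then the restriction of $\F$ to $W$ is $\F_k$.
\end{lemma}

\begin{proof}
The restriction of $\fl{\ell x}$ is the generator of $\F_k$ with $\theta=mx$. This gives one inclusion.

Conversely, fix a generator $n_{ij}=\fl{i\theta_0+jx_0}$ of $\F_k$, and consider
$$\Omega=\{(\theta,x)\in\R^2:\ n_{ij}<i\theta+jx<n_{ij}+1\ \mbox{ for all }(i,j)\}.$$
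This is a bounded open convex polygon. It is nonempty, since it contains $(\theta_0+\varepsilon,x_0)$ for small $\varepsilon>0$. Each vertex lies on two nonparallel lines $i\theta+jx=n$ and $i'\theta+j'x=n'$ with $n,n'\in\Z$. So its $x$-coordinate is a fraction with denominator $|ij'-i'j|\leq2k$.

Choose two vertices with different $x$-coordinates. These coordinates differ by at least $1/(4k^2)$. The $\theta$-coordinates differ by at most $1/2$, by the condition for $(i,j)=(2,0)$. Hence the image of $\Omega$ under $(\theta,x)\mapsto mx-\theta$ is an open interval of length at least $m/(4k^2)-1/2>1$. Pick $(\theta,x)\in\Omega$ for which $p=mx-\theta$ is an integer. Then
$$\fl{(im+j)x}=ip+n_{ij}\qquad\mbox{for all }(i,j).$$
The functions $\fl{\ell/m}$ and $-\ce{\ell/(m+k)}$ of $\F$ restrict to $i$ and $-i$, respectively. Adding $|p|$ times one of them removes the term $ip$.
\end{proof}

\begin{definition}
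A pattern $(k,B,C)$ is {\it admissible} if there is a $\Phi\in\F_k$ with
$$B=\{j:\Phi(1,j)\geq0\}\qquad\mbox{and}\qquad C=\{j:\Phi(2,j)<0\}.$$
\end{definition}

The cone $\F_k$ is generated by $\pm i$, $\pm j$ and the finitely many functions given by $(\theta,x)\in[0,1)^2$. So admissibility is decided by a linear program whose size depends only on $k$. Together with Proposition \ref{prop:depth2}, the next result is the Local Characterization Theorem.

\begin{theorem}\label{thm:local}
Let $f=2m+k$ with $k\geq1$ and $m>6k^2$. Then $\Se$ is representable if and only if its pattern is admissible.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dioph}, the pattern is admissible exactly when some $N\in\F$ separates $\Se$ on $W$. This holds if $\Se$ is representable. Conversely, given such an $N$, take $Z$ from Lemma \ref{lem:carve}. For large $\lambda$ the function $N+\lambda Z$ separates $\Se$ on $[1,f]$, and Theorem \ref{thm:intrinsic} applies.
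\end{proof}

\section{Patterns which are not admissible}\label{s:obstr}

\subsection{A sparse substitute for an interval}
The next lemma uses random sampling in the manner of Vapnik and Chervonenkis \cite{VC}.

\begin{lemma}\label{lem:sample}
There is a nonempty finite set $D$ of integers $\geq2$, any two of which differ by at least $3$, such that for all $x\in\R$, $0\leq t<1/4$ and $\eta\in\{0,1/2\}$ one has
\begin{equation}\label{eq:sample}
\frac{\#\{d\in D:\|dx+\eta\|>t\}}{|D|}\ \geq\ \frac{\#\{j\in\{1,2\}:\|jx\|>2t\}}{4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a large integer and $I=[2,3L+1]$. Given $x,t,\eta$, put $Y=\{d\in I:\|dx+\eta\|>t\}$, and let $\nu\in\{0,1,2\}$ be the numerator on the right of (\ref{eq:sample}). If $d$ and $d+j$ both lie in $I\setminus Y$, then $\|jx\|\leq2t$. Hence at least $\nu$ of any three consecutive elements of $I$ belong to $Y$, and $|Y|/|I|\geq\nu/3$.

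We may assume $0\leq x<1$. For each $\eta$, the set $Y$ is determined by the signs of the $O(L^2)$ affine functions $dx+\eta\pm t-z$ of $(x,t)$, where $d\in I$ and $z\in[-1,3L+2]$ are integers. An arrangement of $O(L^2)$ lines has $O(L^4)$ faces of all dimensions. So only $O(L^4)$ different sets $Y$ occur.

Choose $n=\fl{L^{1/3}}$ points of $I$ independently and uniformly. The probability that two of them differ by at most $2$ is $O(n^2/L)=o(1)$. By Hoeffding's inequality, the proportion of the points lying in a fixed $Y$ is less than $|Y|/|I|-1/12$ with probability at most $e^{-n/72}$. As $L^4e^{-n/72}\to0$, for large $L$ some choice $D$ avoids all these events. If $\nu\geq1$, the left side of (\ref{eq:sample}) is then at least $\nu/3-1/12\geq\nu/4$. If $\nu=0$ there is nothing to prove.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:obstr}
There are finite sets $B_0,C_0\subset\Na$ with $0\in B_0$, $|C_0|=4$ and $(B_0+B_0)\cap C_0=\emptyset$, such that
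\begin{equation}\label{eq:obstr}
\frac14\sum_{j\in C_0}\fl{2\theta+jx}\ \geq\ \frac{2}{|B_0|}\sum_{j\in B_0}\fl{\theta+jx}\qquad\mbox{for all }\theta,x\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{lem:sample} and put $h(\theta,y)=\fl{\theta+y}+\fl{\theta-y}$. We first prove that
\begin{equation}\label{eq:centered}
\frac{h(2\theta,x)+h(2\theta,2x)}{4}\ \geq\ \frac1{|D|}\sum_{d\in D}h(\theta,dx)\qquad\mbox{for all }\theta,x\in\R.
\end{equation}
Both sides increase by $2$ when $\theta$ increases by $1$. So let $\theta=\eta+t$ with $\eta\in\{0,1/2\}$ and $0\leq t<1/2$. One has $h(\theta,y)=2\eta+h(t,y+\eta)$ and $h(2\theta,y)=4\eta+h(2t,y)$. Hence (\ref{eq:centered}) becomes
$$\frac{h(2t,x)+h(2t,2x)}{4}\ \geq\ \frac1{|D|}\sum_{d\in D}h(t,dx+\eta).$$
For $0\leq s<1/2$ the value $h(s,y)$ is $-1$ if $\|y\|>s$, and $0$ otherwise. For $s\geq1/2$ it is nonnegative. If $t\geq1/4$, the left side is therefore nonnegative and the right side is nonpositive. If $t<1/4$, the inequality is exactly (\ref{eq:sample}).

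Let $c=\max D$, $B_0=\{c\pm d:d\in D\}$ and $C_0=\{2c\pm1,2c\pm2\}$. No number $\pm d\pm d'$ with $d,d'\in D$ has absolute value $1$ or $2$, so $(B_0+B_0)\cap C_0=\emptyset$. Replacing $\theta$ by $\theta+cx$ in (\ref{eq:centered}) gives (\ref{eq:obstr}).
\end{proof}

\begin{cor}\label{cor:nonadm}
For every sufficiently large $k$ there is a pattern $(k,B,C)$ which is not admissible.
\end{cor}

\begin{proof}
For large $k$ the triple $(k,B_0,C_0\cup\{k\})$ is a pattern. By (\ref{eq:obstr}), no $\Phi\in\F_k$ satisfies both $\Phi(1,j)\geq0$ for all $j\in B_0$ and $\Phi(2,j)<0$ for all $j\in C_0$.
\end{proof}

The same configuration can be placed in many symmetric semigroups.

\begin{cor}\label{cor:sym}
There is an $\varepsilon>0$ such that, for every large odd $f$, at least a proportion $\varepsilon$ of the symmetric semigroups with Frobenius number $f$ are not representable.
\end{cor}

\begin{proof}
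Let $\kappa=\max(B_0\cup C_0)$, and write $f=3\mu+K$ with integers $\mu$ and $3\kappa<K\leq3\kappa+3$. We assume $\mu>K$. Put $B'=B_0\cup(K-C_0)\subset[0,K]$. Then $K$ is not a sum of three elements of $B'$. Indeed, three elements of $B_0$ have sum less than $K$, two elements of $K-C_0$ have sum greater than $K$, and the remaining case is excluded by $(B_0+B_0)\cap C_0=\emptyset$.

For each integer $a\in(\mu+K,f/2)$ select one of $a$ and $f-a$. Let $A\subset(\mu+K,2\mu)$ be the selected set. We claim that $f$ is not a sum of elements of $(\mu+B')\cup A$. A sum of at most two terms is less than $f$ unless it has two terms from $A$, and such a sum differs from $f$ by construction. A sum of three terms exceeds $f$ unless all lie in $\mu+B'$, a case excluded above. A longer sum is at least $4\mu>f$.

Hence $(\mu+B')\cup A$ lies in a maximal, thus symmetric, semigroup $\Se$ with Frobenius number $f$. For $j\in C_0$ we have $\mu+K-j\in\Se$, so $2\mu+j$ is a gap. Also $\mu+B_0\subset\Se$. After clearing denominators, (\ref{eq:obstr}) with $\theta=\mu x$ is an inequality of the form (\ref{eq:Landau}). So $\Se$ is not representable.

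Since $\Se$ cannot contain both $a$ and $f-a$, different sets $A$ give different semigroups. There are at least $2^{f/6-K-1}$ choices of $A$, and Theorem \ref{thm:Back} completes the proof.
\end{proof}

\section{The density of representable semigroups}\label{s:density}

\subsection{Ordering by genus and by Frobenius number}
Let $\mathcal P$ be the set of all patterns and $\mathcal A$ the set of admissible ones. For $\epsilon\in\{0,1\}$, let $\mathcal P_\epsilon$ and $\mathcal A_\epsilon$ be the subsets on which the first entry $k=k(P)$ is congruent to $\epsilon$ modulo $2$.

\begin{theorem}\label{thm:density}
As $g\to\infty$, the proportion of representable semigroups among those of genus $g$ tends to
$$\delta=\frac{1+\sum_{P\in\mathcal A}\varphi^{-w(P)}}{1+\sum_{P\in\mathcal P}\varphi^{-w(P)}}.$$
As $f\to\infty$ with $f\equiv\epsilon\pmod 2$, their proportion among the semigroups with Frobenius number $f$ tends to
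$$\delta_\epsilon=\frac{1+\sum_{P\in\mathcal A_\epsilon}2^{-\ce{3k(P)/2}}}{1+\sum_{P\in\mathcal P_\epsilon}2^{-\ce{3k(P)/2}}}.$$
All these series converge, and $\delta,\delta_0,\delta_1$ lie strictly between $0$ and $1$.
\end{theorem}

\begin{proof}
Note that $f$ is never a multiple of $m$. By Theorems \ref{thm:Zhai} and \ref{thm:Back} we may disregard the semigroups with $f>3m$.

{\bf I. Genus.} We count as in \cite{Zhao}. Let $c_n$ be the number of finite sequences of $1$'s and $2$'s with sum $n$. These are Fibonacci numbers: $c_n\leq\varphi^n$, and $c_n\varphi^{-n}$ has a positive limit.

A semigroup with $f<2m$ is determined by $m$ and by the free choice, for each $1\leq j<m$, of whether $\{j,m+j\}$ contains one gap or two. So there are $c_g$ such semigroups of genus $g$. All of them are representable by Proposition \ref{prop:depth2}.

The semigroup (\ref{eq:param}) has genus
$$w(P)+|A|+2(m-k-1-|A|).$$
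Hence exactly $c_{g-w(P)}$ semigroups of genus $g$ have pattern $P$, and each has $m>(g-w(P))/2$. Let $r_g(P)$ be the number of representable ones among them. For fixed $P$ and large $g$, Theorem \ref{thm:local} shows that $r_g(P)=c_{g-w(P)}$ if $P\in\mathcal A$, and $r_g(P)=0$ otherwise.

The ratio $c_{g-w(P)}/c_g$ tends to $\varphi^{-w(P)}$, and it is at most an absolute constant times $\varphi^{-w(P)}$. Its sum over $P$ is bounded in $g$, by Theorem \ref{thm:Zhai}. By Fatou's lemma $\sum_P\varphi^{-w(P)}<\infty$. Dominated convergence now gives
$$\sum_{P\in\mathcal P}\frac{c_{g-w(P)}}{c_g}\to\sum_{P\in\mathcal P}\varphi^{-w(P)},\qquad
\sum_{P\in\mathcal P}\frac{r_g(P)}{c_g}\to\sum_{P\in\mathcal A}\varphi^{-w(P)}.$$
This proves the formula for $\delta$.

{\bf II. Frobenius number.} The semigroups with Frobenius number $f<2m$ correspond to the subsets of $(f/2,f)$. There are $M=2^{\fl{(f-1)/2}}$ of them, all representable. By (\ref{eq:param}), a pattern $P$ occurs exactly when $P\in\mathcal P_\epsilon$ and $3k<f$. In this case $m=(f-k)/2$, and the pattern occurs
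$$2^{m-k-1}=M\cdot2^{-\ce{3k/2}}$$
times. Thus the series over $\mathcal P_\epsilon$ converges by Theorem \ref{thm:Back}. For fixed $P$ and large $f$ Theorem \ref{thm:local} applies, and dominated convergence gives the formula for $\delta_\epsilon$.

The three limits are positive, because their denominators are finite. They are less than $1$, because Corollary \ref{cor:nonadm} provides non-admissible patterns of both parities.
\end{proof}

The convergence of the series also shows that the proportion of semigroups covered by the Local Characterization Theorem tends to $1$ in both orderings.

\subsection{A fixed number of generators}
Let $\Se=G(a_1,\dots,a_n)$ and $a=(a_1,\dots,a_n)$. For $x\in\R$ put $\theta(x)=(\{a_1x\},\dots,\{a_nx\})$.

\begin{lemma}\label{lem:rows}
Let $r,r'\in\Z^n$ satisfy $r\cdot a=r'\cdot a=f$ and $r+r'\in\Na^n$. Assume that each of $r,r'$ has one coordinate equal to $-1$ and all others nonnegative. If $\Se$ is representable, then for some $x\in\R$ one of the numbers $r\cdot\theta(x)$, $r'\cdot\theta(x)$ is negative and the other is less than $1$.
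\end{lemma}

\begin{proof}
We have $\fl{fx}=\sum_jr_j\fl{a_jx}+\fl{r\cdot\theta(x)}$, and similarly for $r'$. Hence
$$2\fl{fx}-\sum_j(r_j+r'_j)\fl{a_jx}=\fl{r\cdot\theta(x)}+\fl{r'\cdot\theta(x)}.$$
By Theorem \ref{thm:intrinsic}(ii) this is negative for some $x$. Both terms on the right are at least $-1$, so one equals $-1$ and the other is at most $0$.
\end{proof}

Vectors such as $r$ and $r'$ are rows of the row-factorization matrices of Moscariello \cite{Mos}.

\begin{theorem}\label{thm:ngen}
Fix $n\geq3$. Among the vectors $a\in\{1,\dots,T\}^n$ with $\gcd(a)=1$, the proportion for which $G(a_1,\dots,a_n)$ is representable is $O_n\big(T^{-1/(4n(n-1))}\big)$.
\end{theorem}

\begin{proof}
Implied constants depend only on $n$. Put
$$R=T^{1/(4n(n-1))},\qquad H=\fl{R^{2n+3}},\qquad K=3R^{4n+2}.$$
We take $T$ so large that $2\leq R\leq H$ and $K\leq T$. Consider the following conditions on $a$.
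\begin{enumerate}[(a)]
\item $a_j\geq T/R$ for all $j$.
\item $f\leq TR^{4n+1}$.
\item No $v\in\Z^n$ with $v\cdot a=0$ and $\max_j|v_j|\leq K$ has a coordinate in $[1,H]$.
\item There are no $i\in\{1,2\}$ and $y\in\frac1{a_3}\Z\setminus\Z$ such that $\|a_iy\|\leq2/H$ and $\|a_jy\|\leq2R/H^2$ for all $j\neq i$.
\end{enumerate}

{\bf I. Each condition fails for a proportion $O(1/R)$.} A proportion bounded away from $0$ of all vectors in $\{1,\dots,T\}^n$ have $\gcd(a)=1$. So we may bound probabilities using independent uniform coordinates. For (a) the claim is clear. For (b) it follows from Theorem \ref{thm:AHH}, since $(a_1\cdots a_n)^{1/(n-1)}\leq TR^{4n}$ and $2(n-1)\geq n+1$.

In (c) it suffices to consider primitive $v$. The lattice $v^\perp\cap\Z^n$ has determinant equal to the Euclidean norm $|v|$. As $K\leq T$, it contains $n-1$ independent vectors of length $O(T)$, so its covering radius is $O(T)$. It therefore has $O(T^{n-1}/|v|)$ points in the cube. Summing over $v$, the probability of failure is
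$$\ll\frac HT\sum_{v'\in[-K,K]^{n-1}\cap\Z^{n-1}}\frac1{1+|v'|}\ll\frac{HK^{n-2}}{T}\ll\frac1R.$$

Suppose that (d) fails, and let $d\geq2$ be the reduced denominator of $y$. Then $d\mid a_3$. Since $\gcd(a)=1$, some $\|a_jy\|$ is at least $1/d$, which forces $d\geq H/2$. There are at most $d$ choices of $y$ modulo $1$. For each, the event $d\mid a_3$ has probability at most $1/d$. As $d\leq T$, an event $\|a_jy\|\leq\varepsilon$ has probability $O(\varepsilon+1/d)$. So the probability of failure is
$$\ll\sum_{H/2\leq d\leq T}\frac1H\Big(\frac R{H^2}+\frac1d\Big)^{n-2}\ll\frac{TR^{n-2}}{H^{2n-3}}+\frac{\log T}{H}\ll R^{7-3n}+\frac{\log T}H\ll\frac1R.$$

{\bf II. Under (a)--(d) the semigroup $\Se=G(a_1,\dots,a_n)$ is not representable.} For each $i$ we have $f+a_i\in\Se$. No factorization of this element involves $a_i$, because $f$ is a gap. Hence $f=r^{(i)}\cdot a$ for an integer vector with $r^{(i)}_i=-1$ and $r^{(i)}_j\geq0$ for $j\neq i$. By (a) and (b) all entries are at most $2R^{4n+2}$. For $j\neq i$, the $j$-th coordinate of $v=r^{(i)}-r^{(j)}$ is $r^{(i)}_j+1\geq1$. So (c) gives
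$$r^{(i)}_j\geq H\qquad(j\neq i).$$

Suppose that $\Se$ is representable. Lemma \ref{lem:rows} applies to $r^{(1)}$ and $r^{(2)}$. After interchanging the indices $1$ and $2$ if necessary, we obtain $\theta=\theta(x)$ with $r^{(1)}\cdot\theta<0$ and $r^{(2)}\cdot\theta<1$. The first inequality gives $H\theta_j<\theta_1$ for $j\neq1$. The second gives $H\theta_1<1+\theta_2<2$. Thus
$$0<\theta_1<2/H,\qquad\theta_j<\theta_1/H<2/H^2\quad(j\neq1).$$
Put $y=\fl{a_3x}/a_3=x-\theta_3/a_3$. Then $a_jy\equiv\theta_j-a_j\theta_3/a_3\pmod1$, and by (a)
$$0\leq a_j\theta_3/a_3\leq R\theta_3<\min(\theta_1,\,2R/H^2).$$
Hence $0<\{a_1y\}<2/H$, so that $y\notin\Z$, and $\|a_jy\|\leq2R/H^2$ for $j\neq1$. This contradicts (d).
\end{proof}

Theorems \ref{thm:density} and \ref{thm:ngen} together prove the Density Theorem.

\subsection{An example and further remarks}
Lemma \ref{lem:rows} can also be applied by hand to small semigroups.

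\begin{example}
The semigroup $G(20,25,18)=5\,G(4,5)+18\,\Na$ is a gluing of symmetric semigroups. So it is symmetric, with $f=5\cdot11+4\cdot18=127$, cf.\ \cite{RGS}. We show that it is not representable.

Take $r=(-1,3,4)$ and $r'=(4,-1,4)$, and suppose that $\theta=\theta(x)$ is as in Lemma \ref{lem:rows}. The numbers $r\cdot\theta$ and $r'\cdot\theta$ lie in $(-1,1)$, their sum is nonnegative, and one of them is negative. Their difference $5\theta_1-4\theta_2$ is an integer, so it equals $\pm1$. If $r\cdot\theta<0$, then $3\theta_2<\theta_1$ and $5\theta_1-4\theta_2=1$, whence $\theta_1<3/11$ and $\theta_2<1/11$. If $r'\cdot\theta<0$, then $4\theta_1<\theta_2$ and $4\theta_2-5\theta_1=1$, whence $\theta_2<4/11$ and $\theta_1<1/11$.

In both cases $2\theta_1+2\theta_2<1$. Since $5\theta_3\equiv2\theta_1+2\theta_2\pmod1$, we get $5\theta_3\geq2\theta_1+2\theta_2$, and so $4\theta_3\geq\theta_1+\theta_2$. Then both $r\cdot\theta$ and $r'\cdot\theta$ are nonnegative, a contradiction.
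\end{example}

\begin{remark}
By \cite{BL} and Theorem \ref{thm:intrinsic}, all our statements hold verbatim for the class of quotients of flat semigroups, or of strongly flat semigroups.

We have not determined the numerical values of $\delta,\delta_0,\delta_1$. At most $3\cdot2^{\fl{(f-1)/2}}$ semigroups with Frobenius number $f$ satisfy $f<4m$, by \cite[p.~202]{Backelin} (see \cite[sect.~1]{Li}). Hence $\delta_0,\delta_1\geq1/3$. It would be interesting to find the least $k$ for which a non-admissible pattern exists, and to decide whether the proportion of representable semigroups among the symmetric ones has a limit.
\end{remark}

\end{document}
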